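\documentclass[prl,amsmath,amssymb,aps,onecolumn]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Quantum Nonlocality Is Transitive over Any Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that quantum correlations between neighbors can force nonlocality between arbitrarily distant parties. On every chain of at least four parties there is a quantum system such that each nonsignaling system with the same nearest-neighbor marginals violates the CHSH inequality between the two ends, by an amount arbitrarily close to Tsirelson's bound. More generally, in any connected network, two-party marginals on the edges can force an arbitrary quantum correlation among all parties but two adjacent ones, to any accuracy and without conditioning on any outcome. Three parties do not suffice: their marginals never force a CHSH violation between binary measurements. Consequently, no nonsignaling model can agree with quantum theory for nearby pairs and be local for remote ones, however large the ratio of the two distances.
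\end{abstract}

\maketitle

\paragraph*{Introduction.}---
Correlations between separated observers are normally traced back to a common cause or to a message. Bell showed that common causes cannot account for measurements on entangled states~\cite{bell}. One might still hope that this nonlocality has a limited reach, because it is carried by a hidden influence of finite speed or range. Two-party experiments can only bound such a speed or range from below~\cite{salart}.

Following Scarani and Gisin~\cite{sg1,sg2}, Coretti, H\"anggi, and Wolf~\cite{chw} proposed to exclude these models through the \emph{transitivity} of nonlocality. They found nonlocal marginals $AB$ and $BC$ such that $AC$ is nonlocal in every nonsignaling system consistent with them. Their example has one intermediate party and forces one fixed violation. They asked whether quantum correlations permit a similar argument. There is evidence that their own example is not quantum~\cite{chen}.

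Later work obtained quantum statements by adding assumptions. If the global system is assumed to be quantum and the reduced \emph{states} are given, then entanglement can be transitive along chains~\cite{tabia}, and nonlocality can be transitive for three parties~\cite{chen}. Without this assumption, Bancal \emph{et al.}~\cite{bancal} proved that finite-speed models must signal. Their argument has been adapted to three parties~\cite{barnea}, to influences of finite range~\cite{sbsg}, and to cluster states~\cite{li}. It uses the hypothesis that the two disconnected parties are local even when \emph{conditioned} on the inputs and outputs of the others, so it does not show that their marginal is nonlocal. It is also known that local marginals can imply nonlocality of the system as a whole~\cite{wurflinger}.

Our goal is transitivity in the original sense: only two-party input-output statistics are given, only the nonsignaling condition is assumed, and the conclusion concerns an unconditioned marginal. We obtain it with quantum correlations, across any number of intermediate parties from two upward. Moreover, the correlation being forced can be prescribed. It may be any quantum correlation, of any number of parties, up to an arbitrarily small error.

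The proof uses three known tools: chained Bell inequalities~\cite{bc}, which fix probabilities even conditioned on outside events~\cite{bkp,cr}; superpositions of the stages of a process on a line~\cite{agik}; and unambiguous state discrimination~\cite{chefles}. The main new step is a test that makes a chained inequality work when one side has an additional outcome that the other side cannot check.

\paragraph*{Preliminaries.}---
A \emph{system} is a conditional distribution $P(x|u)$ of outputs $x=(x_j)$ given inputs $u=(u_j)$, where $j$ runs over the parties. Every input has finitely many outputs. The system is \emph{nonsignaling} if the marginal of each set of parties depends only on their own inputs. It is \emph{local} if it is a mixture of systems in which each $x_j$ is a function of $u_j$. It is \emph{quantum} if
\begin{equation}\label{eq:q}
P(x|u)=\langle\psi|E_{x|u}|\psi\rangle,\qquad E_{x|u}=\bigotimes\nolimits_j E^{(j)}_{x_j|u_j},
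\end{equation}
for projective measurements $E^{(j)}$ and a unit vector $\psi$ in a finite-dimensional space $H=\bigotimes_jH_j$. Mixed states and general measurements reduce to this form by purification and dilation.

For two parties with outputs $\pm1$, the CHSH value~\cite{chsh} is $c_{00}+c_{01}+c_{10}-c_{11}$, where $c_{uw}$ is the mean product of the outputs on inputs $u,w$. Its maximum is $2$ for local systems and $2\sqrt2$ for quantum systems~\cite{tsirelson}.

Let the parties be the vertices of a graph. An \emph{extension} of $P$ is a nonsignaling system $P'$ with the same inputs and outputs as $P$, and with the same two-party marginal on every edge. It need not be quantum. For a vector $\chi$, not necessarily normalized, we write $[\chi]=|\chi\rangle\langle\chi|$.

\paragraph*{Transitivity.}---
We first show that one intermediate party is not enough to force arbitrary correlations. Scarani and Gisin observed this failure for CHSH and a particular state~\cite{sg2}. It is in fact general.

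\begin{proposition}
Let $P$ be a nonsignaling system on the chain $A$--$B$--$C$. Fix two inputs of Alice and two of Charlie, all with outputs $\pm1$. Whatever Bob's inputs and outputs, $P$ has an extension whose marginal $AC$ is local on these inputs.
\end{proposition}

\begin{proof}
Call the inputs $0,1$ and the corresponding outputs $x_0,x_1$ and $z_0,z_1$. Keep the one-party marginals and $c_{00},c_{01},c_{10}$ fixed. The values of $c_{11}$ that give a local system form a closed interval $I$.

Fix Bob's input $v$ and condition on his output $y$. As in Ref.~\cite{fine}, join the distributions of $(x_1,z_0)$, $(x_0,z_0)$, and $(x_0,z_1)$ into a Markov chain $x_1$--$z_0$--$x_0$--$z_1$. Multiplying by $P(y|v)$ gives a distribution $G_v$ of $(x_1,y,z_1)$ with the correct marginals $AB$ and $BC$. Its correlator $g_v=\langle x_1z_1\rangle$ lies in $I$, since all four outputs have a joint distribution.

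Let $c^*$ be the point of $I$ closest to the actual $c_{11}$. It lies between $c_{11}$ and $g_v$ for every $v$. So some mixture of $P(\cdot|1,v,1)$ and $G_v$ has correlator $c^*$. Substitute this mixture for $P(\cdot|1,v,1)$. The marginals $AB$ and $BC$ are unchanged. The marginal $AC$ on inputs $(1,1)$ is determined by $c^*$ and the one-party marginals, so it does not depend on $v$. This is the required extension.
\end{proof}

With two adjacent helpers, there is no such limitation.

\begin{theorem}
Let $G$ be a connected graph on $N\ge3$ parties, and let $\{S,R\}$ be an edge. Call the other $N-2$ parties \emph{targets}. Let $Q$ be any quantum system of the targets with finitely many inputs, and let $\varepsilon>0$. There is a quantum system $P$ of all $N$ parties, with finitely many inputs, such that:

(i) The inputs of each target include those of $Q$. On these it returns an output of $Q$ and a label. A target with only one neighbor has no other inputs and no label.

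(ii) In every extension $P'$ of $P$, the marginal of the targets, summed over the labels, satisfies
\[
|P'(x|u)-Q(x|u)|<\varepsilon
\]
for all inputs $u$ and outputs $x$ of $Q$. For some $\eta>0$, this also holds for every nonsignaling $P'$ whose edge marginals are entrywise within $\eta$ of those of $P$.
\end{theorem}

The idea is to superpose many preparations of the targets, each marked by a flag held by $S$ and $R$. Tests on the edge $SR$ relate the statistics of the targets under different flags. Tests on the other edges carry a flag to the neighbor of a target, where that target's own statistics can be checked. These relations leave almost no freedom.

\emph{The system.} Replace $G$ by a spanning tree containing $SR$; this only enlarges the set of extensions. The \emph{route} to a target $j$ is the sequence $V_0,\dots,V_\ell$, with $\ell\ge1$, such that $\{V_0,V_1\}=\{S,R\}$ and $V_0,\dots,V_\ell,j$ is a path. Write $Q$ in the form~\eqref{eq:q}.

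A \emph{flag} $t$ carries a positive semidefinite operator $\rho_t$ on $H$, not necessarily normalized, and a route, of length $\ell_t$. Different flags may carry the same data. The finite set of flags will be chosen later. Every party lying on a route has a label register with orthonormal basis $\ket\emptyset$, $\ket t$, $\ket{\bar t}$, where $t$ runs over the flags. The other parties have the constant label $\emptyset$.

For $1\le i\le\ell_t$, the \emph{stage} $(t,i)$ is the following string of labels. On the route of $t$, the parties $V_0$ and $V_i$ hold $t$, and $V_1,\dots,V_{i-1}$ hold $\bar t$ (``passed on''). All other parties hold $\emptyset$.

Target $j$ also holds $H_j$, and $S$ holds a space $K$ of dimension $\dim H+1$. Choose $\Psi_t\in K\otimes H$ with $\tr_K[\Psi_t]=\rho_t$. The parties share the normalization of
\begin{equation}
\Psi=\sum_t\sum_{i=1}^{\ell_t}\ket{t,i}\otimes\Psi_t,\qquad Z=\|\Psi\|^2=\sum_t\ell_t\tr\rho_t .
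\end{equation}
On an input $u_j$ of $Q$, target $j$ reads its label and performs the measurement $E^{(j)}$. For now, every projective measurement on a party's label register (together with $K$, in the case of $S$) is also an input. We reduce to finitely many inputs at the end. A target with one neighbor lies on no route, so (i) holds.

Fix an extension $P'$, and call $\mu=ZP'$ the \emph{weight}. Outcomes $\alpha,\beta$ of two neighbors, viewed as projectors, have weight
\begin{equation}\label{eq:edge}
\mu(\alpha,\beta)=\|(\alpha\otimes\beta)\Psi\|^2 .
\end{equation}
If all parties read their labels, the result is a stage with probability one. Indeed, by~\eqref{eq:edge}, the labels of $S$ and $R$ are those of a stage of some flag $t$. Now move outward through the tree. A party that follows a holder of $\bar t$ on the route of $t$ shows $t$ or $\bar t$, the latter only if the route continues. Every other party shows $\emptyset$.

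Fix an input $u$ of $Q$ and write $E_x=E_{x|u}$. Let $f_t(x)$ be the weight of stage $(t,1)$ together with target outputs $x$, when $S$ and $R$ read their labels. By~\eqref{eq:edge}, $0\le f_t(x)\le\tr\rho_t$. The quantum value of $f_t(x)$ is $\tr(E_x\rho_t)$.

\emph{Reduction to two parties.} Consider two neighbors and subspaces $M,M'$ of their registers, each spanned by a set of labels (tensored with $K$ for $S$). Complete every measurement on $M$ or $M'$ by one outcome for each remaining label. Let $B$ be an event concerning the other parties, whose inputs are fixed. We call $(M,M',B)$ a \emph{window} if, for all such measurements, it never happens that $B$ occurs and exactly one of the two outcomes lies inside its subspace.

For a window, put $\nu(\alpha,\beta)=\mu(\alpha,\beta,B)$ for outcomes inside $M$ and $M'$. Then $\sum_\beta\nu(\alpha,\beta)=\mu(\alpha,B)$, and likewise on the other side. So $\nu$ is an unnormalized nonsignaling system. By~\eqref{eq:edge},
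\begin{equation}\label{eq:dom}
\nu(\alpha,\beta)\le\|(\alpha\otimes\beta)\Phi\|^2,
\end{equation}
where $\Phi$ is the projection of $\Psi$ onto $M\otimes M'$. We do not assume that a projector has the same weight in different measurements containing it.

\begin{lemma}\label{l:win}
The following are windows.

(a) The parties are $S$ and $R$. Both subspaces are spanned by the labels $t$ in a set $T_0$ of flags. The event $B$ is that all targets show $\emptyset$ and output $x$.

(b) The parties are $V_i$ and $V_{i+1}$ on the route of a flag $t$ to a target $j$, with $1\le i<\ell_t$. The subspaces are spanned by $t,\bar t$ and by $\emptyset,t$. Target $j$ has input $u_j$, and the remaining parties read their labels. The event $B$ is that $x_j=a$ and that all parties other than $V_i,V_{i+1}$ show the labels common to stages $(t,i)$ and $(t,i+1)$.
\end{lemma}

\begin{proof}
Each exclusion below is a zero of~\eqref{eq:edge}.

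(a) Suppose that one outcome is inside and the other is a label outside. By the edge $SR$, this label is $\bar t$ for some $t\in T_0$. Then the next party on the route of $t$ does not show $\emptyset$, so $B$ fails.

(b) On $B$, the label of $V_{i-1}$ forces the outcome of $V_i$ to be inside. The only outside label then possible for $V_{i+1}$ is $\bar t$. It never occurs if $i+1=\ell_t$. Otherwise it is excluded because $V_{i+2}$ shows $\emptyset$.
\end{proof}

\emph{The two-party test.} Let $n\ge0$. Suppose that $M'$ has the orthonormal \emph{standard basis} $\ket0,\ket1,\ket{p_1},\dots,\ket{p_n}$. Suppose that $M$ contains $\operatorname{span}\{\ket0,\ket1\}\otimes K_0$ for some space $K_0$ and, orthogonal to it, orthonormal vectors $\ket*,\ket{p_1},\dots,\ket{p_n}$. Consider
\begin{equation}\label{eq:phi}
\Phi=\big(\ket0\ket0+\ket1\ket1\big)\otimes g
+\Big(\ket*\ket1+\sqrt n\sum_{k=1}^n\ket{p_k}\ket{p_k}\Big)\otimes\chi .
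\end{equation}
Here $\chi$ is a vector of the registers outside $M$ and $M'$, and $g$ is a vector of these registers together with $K_0$.

\begin{lemma}\label{l:test}
Let $\nu$ be an unnormalized nonsignaling system, defined for all projective measurements on $M$ and $M'$, that satisfies~\eqref{eq:dom} for the vector~\eqref{eq:phi}. When the second party measures in the standard basis, let $a_0$ and $a_1$ be the weights of $0$ and $1$, and let $F$ be the total weight of the $p_k$. For every integer $L\ge1$:

(a) If $n=0$ and $\chi=0$, then $a_0=a_1$.

(b) If $n=0$, then $a_0\le(L+1)a_1+2\|g\|^2/L$.

(c) If $n=L^2$, then $|a_0-a_1|\le5LF+6(\|g\|^2+\|\chi\|^2)/L$.
\end{lemma}

\begin{proof}
For $0\le i\le2L$, put $\ket{\theta_i}=\cos\frac{i\pi}{4L}\ket0+\sin\frac{i\pi}{4L}\ket1$, and let $\ket{\theta_i^\perp}$ be the orthogonal unit vector in the same plane.

For even $i$, the second party measures in the basis $\theta_i,\theta_i^\perp,p_1,\dots,p_n$. Let $r_i$ be the weight of $\theta_i$, so that $r_0=a_0$ and $r_{2L}=a_1$.

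For odd $i$, the first party measures with the outcomes $[\theta_i]\otimes1_{K_0}$, $[\theta_i^\perp]\otimes1_{K_0}$, and a basis of $D=\operatorname{span}\{*,p_1,\dots,p_n\}$ to be chosen below. The rest of $M$ is one further outcome, of weight zero. Let $s_i$ be the weight of the first outcome and $b_i$ the total weight of the outcomes in $D$.

For $h=i\pm1$, the pairs $(\theta_i,\theta_h^\perp)$ and $(\theta_i^\perp,\theta_h)$ each have weight at most
\[
\delta=\|g\|^2\sin^2(\pi/4L)\le\|g\|^2/L^2,
\]
and the pairs $(\theta_i,p_k)$ have weight zero. Hence $s_i-\delta\le r_h\le s_i+\delta+b_i$, and so $|r_{i+1}-r_{i-1}|\le b_i+2\delta$. Summing over the $L$ odd values of $i$ gives
\begin{equation}\label{eq:chain}
|a_0-a_1|\le\sum_{i\text{ odd}}b_i+2\|g\|^2/L .
\end{equation}
In case (a), all $b_i$ vanish, and we let $L\to\infty$. In case (b), the outcome $*$ occurs only together with the standard outcome $1$, so $b_i\le a_1$.

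For (c), fix $i$ and consider $n$ bases of $D$. The $k$th consists of
\[
d_k^\pm=(\ket*\pm\ket{p_k})/\sqrt2\quad\text{and}\quad p_{k'}\ \ (k'\ne k).
\]
In any measurement of the first party, the outcomes of the form $p_{k'}$ have total weight at most $F$, because each occurs only with the standard outcome $p_{k'}$ of the second party.

To bound the weights of $d_k^\pm$, put
\[
\ket q=n^{-1/2}\sum\nolimits_k\ket{p_k},\qquad
\ket{e_k^\pm}=n^{-1/2}\ket1\pm\big(\ket{p_k}-n^{-1/2}\ket q\big).
\]
For either fixed sign, $\langle e_k^\pm|e_{k'}^\pm\rangle=\delta_{kk'}$ and $\langle q|e_k^\pm\rangle=0$. So $0,q,e_1^\pm,\dots,e_n^\pm$ is an orthonormal basis of $M'$. Let the second party measure in this basis.

The outcome $q$ has weight at most $F$. Indeed, if the first party's measurement contains all the $p_k$, then $q$ occurs only with one of them. Next, projecting $\Phi$ onto $d_k^\pm$ leaves the second party with $\ket1\pm\sqrt n\ket{p_k}$, and
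\[
\langle e_{k'}^\pm|\big(\ket1\pm\sqrt n\ket{p_k}\big)=\sqrt n\,\delta_{kk'} .
\]
Thus $d_k^\pm$ occurs only with $e_k^\pm$ or $q$, which gives $\nu(d_k^\pm)\le\nu(e_k^\pm)+F$.

For a fixed sign, the $e_k^\pm$ belong to a single measurement. Their weights therefore sum to at most the total weight of $\nu$, which is
\[
a_0+a_1+F\le2\|g\|^2+\|\chi\|^2+F .
\]
Averaging over $k$, we find a basis of $D$ for which
\[
b_i\le3F+\frac2n\big(2\|g\|^2+\|\chi\|^2+F\big).
\]
Choosing such a basis for every $i$ and using $n=L^2$ in~\eqref{eq:chain} proves (c).
\end{proof}

Applied to the windows, the test yields the following rules.

\begin{lemma}\label{l:rules}
The number $f_t(x)$ depends on $t$ only through $\rho_t$; denote it by $f_x(\rho_t)$. If $\rho$ is carried by a flag with the route to $j$, then for every output $a$ of $j$,
\begin{equation}\label{eq:r1}
\sum_{x:\,x_j=a}f_x(\rho)=\sum_{x:\,x_j=a}\tr(E_x\rho).
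\end{equation}
If $\rho$ and $\rho+[\chi]$ are carried by two distinct flags, then for every integer $L\ge1$,
\begin{equation}\label{eq:r2}
f_x(\rho)\le(L+1)f_x(\rho+[\chi])+2\tr(\rho)/L .
\end{equation}
If, in addition, $L^2$ further flags carry $L^2[\chi]$, then
\begin{equation}\label{eq:r3}
|f_x(\rho+[\chi])-f_x(\rho)|\le5L^3f_x(L^2[\chi])+6\tr(\rho+[\chi])/L .
\end{equation}
\end{lemma}

\begin{proof}
Take flags $0,1,p_1,\dots,p_n$ carrying $\rho$, $\rho+[\chi]$, and $n$ copies of $n[\chi]$. The window of Lemma~\ref{l:win}(a) for these flags has $\Phi=\sum_t\ket t\ket t\otimes\Psi_t$, where we omit the labels $\emptyset$. In it, the label $t$ of $R$ has weight $f_t(x)$.

Write $K=K_0\oplus\mathbb C\ket\kappa$, and let $g\in K_0\otimes H$ purify $\rho$. Then $g+\ket\kappa\chi$ purifies $\rho+[\chi]$, and $\sqrt n\ket\kappa\chi$ purifies $n[\chi]$. Any two purifications of an operator in $K\otimes H$ differ by a unitary on $K$. Hence a unitary on $K$, controlled by the label of $S$, brings $\Phi$ into the form~\eqref{eq:phi}. Here $\ket1\ket\kappa$ plays the role of $\ket*$, and $\ket{p_k}\ket\kappa$ that of the first party's $\ket{p_k}$. This unitary only renames the measurements of $S$. The three parts of Lemma~\ref{l:test} now give the first claim, \eqref{eq:r2}, and~\eqref{eq:r3}. In the last case, $F=L^2f_x(L^2[\chi])$.

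For~\eqref{eq:r1}, let $t$ be the flag in question. Give $j$ the input $u_j$ and let all others read their labels. Let $w_i$ be the weight of stage $(t,i)$ together with $x_j=a$. The window of Lemma~\ref{l:win}(b) has $\Phi=(\ket t\ket\emptyset+\ket{\bar t}\ket t)\otimes g$ for some $g$. So $w_i=w_{i+1}$ by Lemma~\ref{l:test}(a).

Stage $(t,1)$ occurs exactly when $S$ and $R$ both show $t$. By the nonsignaling condition, $w_1$ is therefore the left side of~\eqref{eq:r1}. Stage $(t,\ell_t)$ occurs exactly when the last party on the route shows $t$. This party is a neighbor of $j$, so $w_{\ell_t}$ is the right side of~\eqref{eq:r1} by~\eqref{eq:edge}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $m$ be the number of joint outputs of $Q$, and put $\psi_x=E_x\psi$. These vectors are orthogonal and sum to $\psi$. The cross terms cancel in
\begin{equation}\label{eq:id}
[\psi]+\sum_{\{y,z\}}[\psi_y-\psi_z]=\sum_y[\sqrt m\,\psi_y],
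\end{equation}
where the first sum is over unordered pairs of distinct joint outputs. We can thus pass from $[\psi]$ to $0$ by adding the terms on the left one at a time and then removing those on the right. This takes at most $m^2$ steps, and every operator on the way has trace at most $m$.

Fix an integer $L$. For every input $u$ of $Q$, list all these operators and, for all $y\ne z$, also
\[
L^2[\psi_y-\psi_z],\quad 2L^2([\psi_y]+[\psi_z]),\quad 2L^2[\psi_y],\quad 2L^{26}[\psi_y],\quad mL^2[\psi_y].
\]
Take $L^{24}+2$ flags for each listed operator and each route, and let $W$ be their contribution to $Z$. Add $J$ flags carrying $[\psi]$ and the route to a target adjacent to $S$ or $R$. These have $\ell_t=1$, so $Z=J+W$. There are now enough flags for every use of Lemma~\ref{l:rules} below. Fix $u$ and an extension again.

\emph{Step 1.} If $x\ne y$, then $f_x$ vanishes on all listed multiples of $[\psi_y]$. To see this, choose $j$ with $x_j\ne y_j$ and take $a=x_j$ in~\eqref{eq:r1}. The right side is zero, and all terms on the left are nonnegative.

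\emph{Step 2.} Let $\chi=\psi_y-\psi_z$ and $x\notin\{y,z\}$. The operator
\[
\sigma=2L^2[\psi_y]+2L^2[\psi_z]=L^2[\chi]+L^2[\psi_y+\psi_z]
\]
has trace at most $2L^2$. Apply~\eqref{eq:r3} to the first decomposition, with $L^{12}$ in place of $L$. By Step 1, this gives $f_x(\sigma)\le12L^{-10}$. Apply~\eqref{eq:r2} to the second decomposition, with $L^6$ in place of $L$. This gives
\[
f_x(L^2[\chi])\le12(L^6+1)L^{-10}+2L^{-4}\le26L^{-4}.
\]

\emph{Step 3.} Consider one step of the passage from $[\psi]$ to $0$, between operators $\rho$ and $\rho+[\chi]$. Put
\[
\Delta_x=f_x(\rho+[\chi])-f_x(\rho)-\|E_x\chi\|^2 .
\]
Call $y$ and $z$ exceptional if $\chi=\psi_y-\psi_z$, and only $y$ if $\chi=\sqrt m\,\psi_y$. For every other $x$ we have $E_x\chi=0$. Then~\eqref{eq:r3}, together with Step 2 or Step 1, gives
\[
|\Delta_x|\le\gamma:=(130+6m)/L .
\]
For an exceptional $y$, choose a target $j$ at which $y$ differs from the other exceptional output, or any $j$ if there is no other. By~\eqref{eq:r1}, $\sum_{x:\,x_j=y_j}\Delta_x=0$. This sum has only one exceptional term, so $|\Delta_y|\le m\gamma$.

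Each step therefore changes the deviation $f_x(\rho)-\tr(E_x\rho)$ by at most $m\gamma$, for every $x$. The deviation vanishes at $\rho=0$. Hence
\[
|f_x([\psi])-Q(x|u)|\le m^3\gamma .
\]

\emph{Step 4.} The marginal of the targets can be computed with $S$ and $R$ reading their labels. The $J$ added flags contribute $Jf_x([\psi])$ to the weight of the output $x$. All other flags together contribute between $0$ and $W$. Since $0\le f_x([\psi])\le1$,
\[
|P'(x|u)-Q(x|u)|\le\frac{m^3(130+6m)}{L}+\frac{W}{J+W}.
\]
Choose $L$, and then $J$, so that the right side is less than $\varepsilon$.

\emph{Step 5.} It remains to make the input sets finite and to find $\eta$. The families of output distributions indexed by all input tuples form a product of simplices, which is compact. Take any finite selection of inputs that includes those of $Q$, and any $\eta>0$. Consider the families which, on the selected inputs, are nonsignaling, have edge marginals at distance at most $\eta$ from those of $P$, and deviate from $Q$ by at least $\varepsilon$ in some entry. They form a closed set.

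If all these sets were nonempty, they would have the finite intersection property and hence a common point. That point would be an extension contradicting Step 4. So one of the sets is empty. Its selection of inputs and its $\eta$ satisfy (ii).
\end{proof}

Transitivity along a chain is a special case.

\begin{corollary}
Let $N\ge4$ and $\varepsilon>0$. There is a quantum system on a chain of $N$ parties, nonlocal on every edge, such that the two ends reach a CHSH value of at least $2\sqrt2-\varepsilon$ in every extension. The ends have four inputs each, all with binary outputs. For $N\ge6$, there is also a quantum system that forces this value for every pair of parties, after any labels are discarded.
\end{corollary}

\begin{proof}
Let $SR$ be an edge between inner parties. Let $Q$ reach $2\sqrt2$ between the ends and give every other target one input and one output. Apply the Theorem with accuracy $\varepsilon/16$. Then give each edge a singlet, and each of its two parties two new inputs that violate CHSH on it. Any extension restricts to an extension on the old inputs, so the conclusion persists.

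For $N\ge6$, a pair of parties touches at most four of the $N-1\ge5$ edges. The Theorem thus applies to each pair, with an untouched edge as $SR$. Take the tensor product of the resulting states, and give each party the disjoint union of its input sets.
\end{proof}

Different pairs use different inputs here, so there is no conflict with the monogamy of CHSH violations.

\paragraph*{Concluding remarks and open questions.}---
Quantum statistics of neighboring pairs, together with the nonsignaling condition, can force any quantum correlation between the ends of a chain of four or more parties, to any accuracy. Since quantum values of Bell expressions can exceed the local bound by an arbitrarily large factor~\cite{jp}, so can the forced ones. For trees with at least three vertices, the Theorem and the Proposition give a dichotomy. Every quantum system of the leaves can be forced in this way, with no additional inputs or outputs at the leaves, if and only if the tree is not a star. For a star, a counterexample is a maximal CHSH violation between two leaves, with all other leaves trivial.

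Suppose that a model gives quantum statistics to every pair of parties closer than a distance $d$, and local statistics to every pair farther apart than $d'$. A chain with spacing below $d$ and length above $d'$ shows that the model violates the nonsignaling condition, whatever the ratio $d'/d$. No further assumption is needed on intermediate distances, on joint statistics of three or more parties, or on conditional distributions. The same reasoning applies to a finite-speed model that gives quantum statistics to pairs connected by its hidden influence: let the ends measure first and simultaneously, and the inner parties later, in turn.

The error $\varepsilon$ cannot be removed. In quantum theory, the squared CHSH values that Alice reaches with two other parties, using the same two observables, sum to at most $8$~\cite{tv}. Suppose that she is one end of the chain and reaches exactly $2\sqrt2$ with the other end. Her CHSH value with her neighbor then vanishes for all of his observables. Taking these equal, and then opposite, shows that her output is uniform and independent of his. Replacing it by a coin toss gives an extension in which the ends are uncorrelated on these inputs.

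For fixed $G$ and $Q$, the dimension of our state is polynomial in $1/\varepsilon$, but the degree is large, and we have not estimated the tolerance $\eta$. It would be interesting to find small, robust examples on four parties. Our argument does not address the three-party quantum question of Ref.~\cite{chw}, for which the Proposition excludes only binary CHSH tests. We also do not know which nonlocal quantum correlations, if any, can be forced exactly.

\end{document}
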